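# A SHORT PROOF OF THE ESSCHER DUALITY THEOREM FOR MULTIDIMENSIONAL SEMIMARTINGALES

Claude

*Autonomous unpublished manuscript*

Eberlein, Papapantoleon and Shiryaev determined the predictable characteristics of a linear functional of a multidimensional semimartingale under an Esscher change of measure. We derive their theorem, in full generality, from a single integration by parts identity. Two choices of a test function in this identity give the drift and the jump compensator. The proof uses no Girsanov theorem, no Lévy–Khintchine formula and no representation of the density by compensated jump integrals. Unbounded Esscher parameters and fixed times of discontinuity require no separate argument.

**1. Introduction.** The duality principle turns certain options on several assets into options on one asset under another probability measure. To use it, one needs the characteristics of $u^\top H$ under an Esscher transform $P_\vartheta$ of the original measure $P$, where $H$ is the $d$-dimensional driving semimartingale and $u\in\mathbb R^d$. They are given by Theorem 4.1 of Eberlein, Papapantoleon and Shiryaev (2009) (henceforth, EPS), the main result of that paper. The purpose of this note is to give a simpler proof.

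The standard proof, which is the first of three in EPS, has four stages. The density is written as a stochastic exponential, using Kallsen and Shiryaev (2002) (henceforth, KS). Girsanov's theorem for characteristics is applied; cf. Jacod and Mémin (1976) and Jacod and Shiryaev (2003) (henceforth, JS). Its parameters are identified, again using KS. Finally, the resulting triplet is projected along $u$ by means of the Lévy–Khintchine formula for semimartingales.

We replace these four stages by one calculation. We alter finitely many jumps of a linear functional of $H$, so that all jumps become bounded, and multiply the result by the density. The product rule then displays its $P_\vartheta$-drift. The truncation of $u^\top H$ is a process of this kind, and so is the process counting the jumps of $u^\top H$ in a set bounded away from zero. Hence, the first and third characteristics come from the same formula. The second is read off from the quadratic variation.

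The ingredients have a long history. Multiplying by the density and integrating by parts is the classical proof of Girsanov's theorem for local martingales; cf. van Schuppen and Wong (1974) and Meyer (1976). Recognizing a triplet from the drifts of test processes is the idea of JS II.2.21, and our test processes are an elementary case of those of Émery (1978). The closest work is the calculus of Černý and Ruf (2021, 2022, 2023), in which processes are manipulated through their jumps and compensated only at the end. We follow that principle, and our Lemma 3.1 can also be deduced from their results. Léonard (2012) simplifies Girsanov theory in another way, assuming finite entropy and no fixed times of discontinuity. The contribution here is the reduction of the theorem to one case that can be computed directly, without any of these theories.

Section 2 fixes the notation and states the rules of stochastic calculus that we use. Section 3 contains the calculation. In Section 4, we deduce the theorem and compare the proof with the earlier ones, and Section 5 illustrates it with swap options.

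**2. Characteristics and stochastic calculus.** 1. Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ be a stochastic basis with $T<\infty$ and $\mathcal F=\mathcal F_T$. A *localizing sequence* is an increasing sequence of stopping times $\tau_n\le T$ such that, almost surely, $\tau_n=T$ for large $n$. We write $\mathcal M(P)$ and $\mathcal M_{\rm loc}(P)$ for the martingales and the local martingales. A dot denotes integration with respect to a process, and $*$ denotes pathwise integration with respect to a random measure.

A *truncation function* is a bounded Borel function $h$ with compact support such that $h(x)=x$ near the origin. We fix one in each dimension and use the same letter for all of them.

Let $H$ be an $\mathbb R^d$-valued semimartingale with $H_0=0$ and jump measure $\mu$. Its triplet $\mathbb T(H|P)=(B,C,\nu)$ is defined as follows (JS II.2.6). The process $B$ is the unique predictable process of finite variation with $B_0=0$ such that

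$$H=M+B+(x-h(x))*\mu,\qquad M\in\mathcal M_{\rm loc}(P).\tag{2.1}$$

Further, $C^{ij}=[H^i,H^j]^c$ is the continuous part of the quadratic covariation, and $\nu$ is the compensator of $\mu$. As in JS II.2.9, we write

$$B=b\cdot A,\qquad C=c\cdot A,\qquad \nu=F\otimes A,$$

with $A$ predictable and increasing. By the same proposition,

$$\nu(\{t\}\times\mathbb R^d)\le1,\qquad \Delta B_t=\int h(x)\,\nu(\{t\}\times dx).\tag{2.2}$$

2. We use the following standard rules, none of which involves a change of measure. Here, $X$ and $V$ are real semimartingales.

(i) *Product rule* (JS I.4.45, I.4.49). If $V_0=0$, then $XV=V_-\cdot X+X_-\cdot V+[X,V]$. If $D$ is predictable and of finite variation with $D_0=0$, then $D$ is locally bounded and $XD=D\cdot X+X_-\cdot D$.

(ii) *Quadratic covariation* (JS I.4.47, I.4.52). The variable $[X,V]_t$ is the limit in probability of the sums of products of increments along partitions of $[0,t]$ with vanishing mesh. Moreover, $[X,V]=[X,V]^c+\sum\Delta X\Delta V$, where the series converges absolutely, and $[X,V]^c=0$ if $X$ or $V$ has finite variation.

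(iii) *Stochastic integrals* (JS I.4.34, I.4.54, I.4.57 and Section III.6). The integral of a locally bounded predictable process with respect to a local martingale is a local martingale. By Itô's formula, $[e^X,V]^c=e^{X_-}\cdot[X,V]^c$. If $\vartheta$ belongs to the set $L(H)$ of predictable $H$-integrable processes and $a\in\mathbb R^d$, then

$$\Delta(\vartheta^\top\cdot H)=\vartheta^\top\Delta H,\qquad[\vartheta^\top\cdot H,a^\top H]^c=a^\top c\vartheta\cdot A.$$

(iv) *Compensators* (JS II.1.8, I.3.16). Let $G$ be a predictable function such that $|G|*\mu$ is locally integrable. Then so is $|G|*\nu$, and $G*\nu$ is the unique predictable process of finite variation, starting at zero, whose difference from $G*\mu$ is a local martingale.

**3. Drifts under the Esscher transform.** 1. Let $\vartheta\in L(H)$ be such that $\vartheta^\top\cdot H$ is exponentially special, that is, $\exp(\vartheta^\top\cdot H)$ is a special semimartingale. This is the condition under which the Laplace cumulant process $K=K(\vartheta)=\kappa\cdot A$ is defined, where

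$$\kappa_t=\vartheta_t^\top b_t+\tfrac12\vartheta_t^\top c_t\vartheta_t+\int\bigl(e^{\vartheta_t^\top x}-1-\vartheta_t^\top h(x)\bigr)F_t(dx);$$

we make no other use of it. By (2.2) and the continuity of $C$,

$$\Delta K_t=\int(e^{\vartheta_t^\top x}-1)\,\nu(\{t\}\times dx)=:W(\vartheta)_t>-1.$$

The logarithm of the stochastic exponential of $K$ is therefore the finite variation process

$$\widetilde K(\vartheta)=K+\sum_{t\le\cdot}\bigl(\log(1+\Delta K_t)-\Delta K_t\bigr),$$

and its jumps are $\log(1+W(\vartheta))$. Put

$$Z=\exp\bigl(\vartheta^\top\cdot H-\widetilde K(\vartheta)\bigr),\qquad Y_t(x)=\frac{e^{\vartheta_t^\top x}}{1+W(\vartheta)_t}.\tag{3.1}$$

We assume that $Z\in\mathcal M(P)$ and define the equivalent probability measure $P_\vartheta$ by $dP_\vartheta=Z_T\,dP$. Expectations under $P$ and $P_\vartheta$ are denoted by $\mathbb E$ and $\mathbb E_\vartheta$.

The function $Y$ is predictable, and each path of $Z$ is bounded away from zero because $\log Z$ is càdlàg. Rules (ii) and (iii) give

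$$Z=Z_-Y(\Delta H),\qquad[Z,a^\top H]^c=Z_-\cdot(a^\top c\vartheta\cdot A),\quad a\in\mathbb R^d.\tag{3.2}$$

2. The following lemma contains all the work.

LEMMA 3.1. *Let $a\in\mathbb R^d$, and let $g:\mathbb R^d\to\mathbb R$ be a bounded Borel function with $g(x)=a^\top x$ near the origin. Set*

$$V=a^\top H+(g(x)-a^\top x)*\mu,\qquad G=gY-a^\top h.$$

*Then $|G|*\nu_T<\infty$ a.s., and $V-D\in\mathcal M_{\rm loc}(P_\vartheta)$, where*

$$D=a^\top B+a^\top c\vartheta\cdot A+G*\nu.$$

PROOF. The process $V-a^\top H$ is a finite sum of jumps, and $\Delta V=g(\Delta H)$. Hence, (2.1), (3.2) and (ii) yield

$$\begin{aligned}V&=a^\top M+a^\top B+(g-a^\top h)*\mu,\\ [Z,V]&=Z_-\cdot\bigl(a^\top c\vartheta\cdot A+(gY-g)*\mu\bigr).\end{aligned}\tag{3.3}$$

The first integral against $\mu$ is a finite sum. The second equals $\sum\Delta Z\Delta V/Z_-$ and so converges absolutely. The two integrands add up to $G$; thus, $R=|G|*\mu$ is finite.

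Consider the localizing sequence $\tau_n=\inf\{t:R_t>n\text{ or }Z_t<1/n\}\wedge T$. We have $R_{\tau_n-}\le n$, and $Y(\Delta H)=Z/Z_-\le nZ$ at time $\tau_n$. Therefore,

$$R_{\tau_n}\le n+n\|g\|_\infty Z_{\tau_n}+\|a^\top h\|_\infty.\tag{3.4}$$

Since $\mathbb EZ_{\tau_n}=1$, the process $R$ is locally integrable. By (iv), $|G|*\nu_T<\infty$, the process $D$ is predictable and of finite variation, and $G*\mu-G*\nu\in\mathcal M_{\rm loc}(P)$.

Now, apply (i) to $ZV$ and to $ZD$, subtract, and insert (3.3):

$$\begin{aligned}Z(V-D)&=(V_--D)\cdot Z+Z_-\cdot(V-D)+[Z,V]\\ &=(V_--D)\cdot Z+Z_-\cdot\bigl(a^\top M+G*\mu-G*\nu\bigr).\end{aligned}\tag{3.5}$$

By (iii), this is a $P$-local martingale; let $(\sigma_n)$ localize it. For each stopping time $\sigma\le\sigma_n$, the variable $V_\sigma-D_\sigma$ is then $P_\vartheta$-integrable, and

$$\mathbb E_\vartheta[V_\sigma-D_\sigma]=\mathbb E[Z_\sigma(V_\sigma-D_\sigma)]=0.$$

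Hence, $V-D$ stopped at $\sigma_n$ is a $P_\vartheta$-martingale. □

**4. The triplet under the dual measure.** We can now prove Theorem 4.1 of EPS.

THEOREM 4.1. *Let $H$ be an $\mathbb R^d$-valued semimartingale with $\mathbb T(H|P)=(B,C,\nu)$, and let $u\in\mathbb R^d$. Suppose that $\vartheta\in L(H)$, that $\vartheta^\top\cdot H$ is exponentially special, and that the process $Z$ in (3.1) is a $P$-martingale. Then, under the measure $dP_\vartheta=Z_T\,dP$, the process $H^u=u^\top H$ is a semimartingale with triplet*

$$(B^u,C^u,\nu^u)=(b^u\cdot A,\;c^u\cdot A,\;F^u\otimes A),$$

*where*

$$\begin{aligned}b^u&=u^\top b+u^\top c\vartheta+\int\Bigl(h(u^\top x)\frac{e^{\vartheta^\top x}}{1+W(\vartheta)}-u^\top h(x)\Bigr)F(dx),\\ c^u&=u^\top cu,\\ F^u(E)&=\int1_E(u^\top x)\frac{e^{\vartheta^\top x}}{1+W(\vartheta)}\,F(dx),\qquad E\in\mathcal B(\mathbb R\setminus\{0\}).\end{aligned}\tag{4.1}$$

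*The integral in $b^u$ converges absolutely $P\otimes dA$-almost everywhere.*

PROOF. Let $\mu^u$ be the jump measure of $H^u$.

(a) *The first characteristic.* Apply Lemma 3.1 with $a=u$ and $g(x)=h(u^\top x)$. The finiteness of $|G|*\nu_T$ gives the last assertion of the theorem. Moreover, $V=H^u-(y-h(y))*\mu^u$ and $D=B^u$, so that

$$H^u=(V-D)+B^u+(y-h(y))*\mu^u,\qquad V-D\in\mathcal M_{\rm loc}(P_\vartheta).$$

Thus, $H^u$ is a $P_\vartheta$-semimartingale, and its first characteristic is $B^u$ by the definition (2.1).

(b) *The second characteristic.* Equivalent measures have the same limits in probability. By (ii), the process $[H^u,H^u]$ is therefore the same under $P_\vartheta$ as under $P$. Its continuous part is $u^\top Cu=C^u$.

(c) *The third characteristic.* Let $E$ be a compact interval with rational endpoints and $0\notin E$. Apply Lemma 3.1 with $a=0$ and $g(x)=1_E(u^\top x)$. Then $V=1_E*\mu^u$ and $D=1_E*\nu^u$. The counting process $V$ is locally bounded. If $\nu'$ denotes the $P_\vartheta$-compensator of $\mu^u$, the uniqueness in (iv), applied under $P_\vartheta$, gives

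$$\nu'([0,t]\times E)=\nu^u([0,t]\times E)<\infty.$$

Outside a single null set, this holds for all $t$ and all of the countably many $E$. Together with the empty set, these rectangles form a $\pi$-system generating the Borel sets of $[0,T]\times(\mathbb R\setminus\{0\})$, and countably many of them cover this space. Hence, $\nu'=\nu^u$. □

COROLLARY 4.2. *Under the same assumptions, let $U$ be a real $n\times d$ matrix. Then $\mathbb T(UH|P_\vartheta)$ is given by (4.1), with $u^\top$ replaced by $U$, $u$ by $U^\top$, and $\mathbb R\setminus\{0\}$ by $\mathbb R^n\setminus\{0\}$.*

PROOF. In step (a), let $a^\top$ be the $i$th row of $U$, and let $g(x)$ be the $i$th coordinate of $h(Ux)$. Apply step (b) to each pair of coordinates. In step (c), take $g(x)=1_E(Ux)$, where $E$ is a compact box with rational vertices and $0\notin E$. □

The case $U=I$ is the Esscher transformation rule of KS, and the case $\vartheta=0$ is Proposition 2.4 of EPS. The two results that are combined in the standard proof thus become consequences of Lemma 3.1.

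REMARK 4.3. The first proof in EPS rests on rules (i)–(iv) and, in addition, on the following results:

1. the representation of $Z$ through stochastic integrals with respect to $H^c$ and $\mu-\nu$ (KS, Theorem 2.19);
2. Girsanov's theorem for characteristics (JS III.3.24), which builds on separate theorems for local martingales and for random measures;
3. the identification of its parameters, one of which is a conditional expectation under the measure $P(d\omega)\mu(\omega;dt,dx)$ (KS, Lemma 2.20);
4. the characterization of a triplet by complex exponential local martingales (JS II.2.48), used for the projection.

None of these enters the proof above. The first three can be avoided because $Z/Z_-$ is already a predictable function of $\Delta H$, so there is nothing to condition on. The fourth can be avoided because the projection is absorbed into $g$.

REMARK 4.4. The other two proofs in EPS do not, as printed, cover the general case. The second projects first and then applies Girsanov's theorem. Its formulas (4.16) and (4.17) replace $\vartheta^\top$ by $\vartheta^\top uu^\top/|u|^2$, and these agree only if $\vartheta$ is parallel to $u$. The third uses exponential moments of the jumps of $H^u$ on an open set of real arguments. These need not exist, as a Cauchy process with $\vartheta=0$ shows. One may pass to imaginary arguments, but this calls for the fourth result above and a complex version of the exponential compensation theorem of KS.

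REMARK 4.5. Černý and Ruf (2023), Theorem 1.3, consider densities of the form $\mathcal E(N)/\mathcal E(B^N)$, where $B^N$ denotes the $P$-drift of $N$. They show that the drift of $V$ under the new measure is $(1+\Delta B^N)^{-1}\cdot B^{V+[V,N]}$. To obtain (4.1) by their calculus, one represents the stochastic logarithm $N$ of $\exp(\vartheta^\top\cdot H)$, and then $V+[V,N]$, in terms of $H$. Both drifts are then evaluated by Proposition 5.6 of Černý and Ruf (2022). If $\vartheta$ is not locally bounded, this requires their wider class of representing functions, which is built on $\sigma$-localized jump integrals. In Lemma 3.1, no stochastic logarithm is formed, every sum over jumps converges absolutely, and the only estimate is (3.4), whatever the size of $\vartheta$.

**5. Application: Swap options.** The proofs above use only that $Z$ is a martingale starting at $1$, with paths positive and bounded away from zero, which satisfies (3.2). They therefore apply directly to a change of numéraire, with no need to compute a cumulant process.

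EXAMPLE 5.1 [Margrabe (1978); EPS, Theorem 5.1]. Let $d=2$ and $S^i=e^{H^i}$, and suppose that $S^1\in\mathcal M(P)$. By (iii), $Z=S^1$ satisfies (3.2) with $\vartheta=(1,0)^\top$ and $Y(x)=e^{x_1}$. With $dP_\vartheta=S_T^1\,dP$ and $u=(-1,1)^\top$, we have

$$\mathbb E[(S_T^1-S_T^2)^+]=\mathbb E_\vartheta[(1-e^{H_T^u})^+].$$

The swap option is thus a put with strike $1$ on a single asset. Under $P_\vartheta$, the logarithm of this asset has the triplet determined by

$$\begin{aligned}b^u&=b_2-b_1+c_{12}-c_{11}+\int\bigl(h(x_2-x_1)e^{x_1}-u^\top h(x)\bigr)F(dx),\\ c^u&=c_{11}-2c_{12}+c_{22},\\ F^u(E)&=\int1_E(x_2-x_1)e^{x_1}F(dx),\qquad E\in\mathcal B(\mathbb R\setminus\{0\}).\end{aligned}$$
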